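# An elementary proof of the sharp stability boundary for the Sinus flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin, Yang and Zhu determined the exact set of unstable wave numbers of the flow $U=(1+\cos\pi y)/2$ on the $\beta$-plane. Their proof uses an index theorem for Hamiltonian PDEs, hypergeometric functions and spectral convergence for singular Sturm–Liouville operators. We give a short, self-contained proof of the whole theorem. Stability follows by completing a square, and an unstable mode is obtained from the trace of a finite matrix. The same completed square, applied to powers of a sine, determines the stability boundary.

## 1. Introduction

Let $U(y)=(1+\cos\pi y)/2$ on $[-1,1]$. The flow is *linearly unstable* at the wave number $\alpha>0$ if the Rayleigh–Kuo problem

$$
-\phi''+\alpha^2\phi-\frac{\beta-U''}{U-c}\,\phi=0,\qquad \phi(\pm1)=0, \tag{1}
$$

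has a nonzero solution with $\operatorname{Im}c>0$. For real $c\notin(0,1)$, define the principal eigenvalue

$$
\lambda_\beta(c)=\inf\Big\{\int_{-1}^1\Big(|\psi'|^2-\frac{\beta-U''}{U-c}|\psi|^2\Big)dy:\ \psi\in H^1_0,\ \|\psi\|_{L^2}=1\Big\}. \tag{2}
$$

The integral may be $+\infty$ when $c=0$ or $1$; Remark 1 discusses these endpoints. Put

$$
\lambda_\beta^-(c)=\max\{-\lambda_\beta(c),0\},\qquad \Lambda_\beta=\sup_{c\notin(0,1)}\lambda^-_\beta(c).
$$

We prove the main theorem of Lin, Yang and Zhu [9, Theorem 4.2 in the arXiv version].

**Theorem.** *Let $|\beta|<\pi^2/2$. Then $\Lambda_\beta<3\pi^2/4$, and the flow is linearly unstable if and only if*

$$
\Lambda_\beta<\alpha^2<3\pi^2/4 .
$$

*Let $\beta_+=(\sqrt3-1)\pi^2/4$. There is $\beta_-\in[-7\pi^2/16,\,-5\pi^2/16]$ such that:*

1. *For $-\pi^2/2<\beta<\beta_-$, we have $\Lambda_\beta=\lambda_\beta^-(c_*)>0$ for some $c_*\in(1,\infty)$.*
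2. *For $\beta_-\le\beta\le0$, we have $\Lambda_\beta=0$.*
3. *For $0<\beta\le\beta_+$, we have*
$$\Lambda_\beta=\lambda_\beta^-(0)=\pi^2\Big(1-\Big(\tfrac14+\sqrt{\tfrac9{16}-\tfrac\beta{\pi^2}}\Big)^2\Big)>0.$$
4. *For $\beta_+<\beta<\pi^2/2$, we have $\Lambda_\beta=\lambda_\beta^-(c_*)>\lambda_\beta^-(0)>0$ for some $c_*\in(-\infty,0)$.*

**Previous work.** Kuo [6] found the explicit neutral modes with $c=0$ and proposed a stability boundary on numerical grounds. The theorem corrects that boundary. The case $\beta=0$ is contained in Lin [7]. Kumar and Ożański [5] simplified Lin's construction of unstable modes, for $\beta=0$ and wave numbers close to the neutral one. Later papers treat damping [15], travelling waves [8] and, by the index method, an analogous problem on the sphere [3].

To my knowledge, the proof in [9] is the only previous proof of the theorem. It combines:

- the Lin–Zeng index theorem [10];
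- a classification of the $H^2$ neutral modes and a computation of their energy signatures;
- the full set of eigenvalues at $c=0,1$, obtained from hypergeometric functions;
- continuity of the eigenvalues as $c\to0^-$ and $c\to1^+$, using limit-point theory and strong resolvent convergence.

**What is new.** The proof below needs none of these ingredients and quotes no result from stability theory. Its tools are sine series, linear algebra, weak compactness in $H^1_0$ and the convergence theorems of integration. The identity (7) gives the stability half of the theorem and the sharp upper bounds on $\Lambda_\beta$. A trace argument gives the instability half. The explicit bounds on $\beta_-$ are a by-product: [9] proves $-\pi^2/2<\beta_-<0$ and finds $\beta_-\approx-0.412\pi^2$ numerically.

**Sources of the ideas.** The form $D_t$ below is Arnold's energy–Casimir form [1] in a moving frame. Identity (7) is of Prager–Synge type [13]. Bounding an eigenvalue by means of the reciprocal of a potential goes back to Bazley [2]. The Fourier recurrence follows Meshalkin and Sinai [11]; see also [4]. Lemma 2 is a special case of Pontryagin's theorem [12]. We prove it directly, by truncation and a dissipative perturbation, two devices familiar in that subject (cf. [14]).

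## 2. Normalisation

Set

$$
x=\frac\pi2(y+1)\in[0,\pi],\qquad k=\frac{2\alpha}\pi,\qquad b=\frac12-\frac\beta{\pi^2}\in(0,1).
$$

Then $U=\sin^2x$ and $\beta-U_{yy}=\pi^2(U-b)$. From now on, derivatives, integrals and the $L^2$ norm $\|\cdot\|$ refer to $x\in(0,\pi)$. Define

$$
H\phi=-\phi''+(k^2-4)\phi,\qquad Q[\phi]=\|\phi'\|^2+(k^2-4)\|\phi\|^2 .
$$

With $f=H\phi$, equation (1) becomes $(U-c)f=4(c-b)\phi$, that is,

$$
(U-b)f=z\,(f+4\phi),\qquad z=c-b. \tag{3}
$$

For $\psi\in H^1_0$, the sine series gives

$$
Q[\psi]\ge(k^2-3)\|\psi\|^2,\qquad\text{and}\qquad Q[\psi]\ge k^2\|\psi\|^2\ \text{ if }\psi\perp\sin x. \tag{4}
$$

Parametrise the real speeds $c\notin(0,1)$ by $t=1/(b-c)$, and let $t=0$ stand for $c=\infty$. Then $t$ ranges over the compact interval

$$
T=[t_1,t_0],\qquad t_1=-\frac1{1-b},\qquad t_0=\frac1b .
$$

The speeds $c=1$ and $c=0$ correspond to $t_1$ and $t_0$. The speeds $c>1$ correspond to $(t_1,0)$, and $c<0$ to $(0,t_0)$. Put

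$$
V_t=\frac{4(b-c)}{U-c}=\frac4{1+t(U-b)} .
$$

This function is positive, and it is finite except possibly at $x=0,\pi/2,\pi$. Let

$$
\mu(t)=\sup_{\psi\in H^1_0,\ \|\psi\|=1}\Big(4-\|\psi'\|^2-\int V_t|\psi|^2\Big),\qquad M=\sup_{t\in T}\mu(t). \tag{5}
$$

Then $\lambda_\beta(c)=-\frac{\pi^2}4\mu(t)$ for $t\neq0$, and $\mu(0)=-1$. Hence

$$
\Lambda_\beta=\tfrac{\pi^2}4\max\{M,0\}.
$$

The criterion to be proved is that, for $k>0$, the flow is unstable if and only if $M<k^2<3$.

*The supremum $M$ is attained.* Since $V_t\ge0$, a maximising sequence $(t^{(j)},\psi^{(j)})$ is bounded in $T\times H^1_0$. Along a subsequence, $t^{(j)}\to t_*$, and $\psi^{(j)}\to\psi_*$ both weakly in $H^1_0$ and uniformly. By weak lower semicontinuity and Fatou's lemma, $(t_*,\psi_*)$ is a maximiser. As $\|\psi_*'\|\ge1$ and $V_{t_*}>0$, we get $M<3$. Thus $\Lambda_\beta<3\pi^2/4$.

## 3. Stability

For $k\ge0$ and $t\in T$, define

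$$
E_t[\psi]=Q[\psi]+\int V_t|\psi|^2,\qquad D_t[\phi]=Q[\phi]+\int V_t^{-1}|H\phi|^2 .
$$

By (5), $\mu(t)\le k^2$ if and only if $E_t\ge0$ on $H^1_0$. The second form is affine in $t$: with $f=H\phi$,

$$
D_t[\phi]=Q[\phi]+\frac14\int\big(1+t(U-b)\big)|f|^2. \tag{6}
$$

**Lemma 1.** *Let $k\ge0$ and $t\in T$. Suppose that $\phi\in H^1_0$, $\phi''\in L^1$, $f=H\phi\not\equiv0$ and $D_t[\phi]\le0$. Then $\mu(t)\le k^2$. If in addition $k>0$ and $E_t[\psi]=0$ for some nonzero $\psi\in H^1_0$, then $f=-V_t\phi$.*

*Proof.* The hypotheses give $Q[\phi]<0$. By (4), $\phi$ is not orthogonal to $\sin x$. Given $\psi\in H^1_0$ with $E_t[\psi]<\infty$, we can therefore choose $a\in\mathbb C$ with $\psi-a\phi\perp\sin x$. Then

$$
E_t[\psi]+|a|^2D_t[\phi]=Q[\psi-a\phi]+\int V_t\,\big|\psi+aV_t^{-1}f\big|^2. \tag{7}
$$

Indeed, after an integration by parts, the two cross terms on the right are $\mp2\operatorname{Re}\big(a\int f\bar\psi\big)$, and they cancel. The right side is nonnegative by (4), so $E_t[\psi]\ge0$.

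If $E_t[\psi]=0$, both terms on the right vanish. For $k>0$ this gives $\psi=a\phi$ and $\psi=-aV_t^{-1}f$. If $\psi\ne0$, then $a\ne0$, so $f=-V_t\phi$. ∎

**Instability implies $M<k^2<3$.** Let $k>0$, and let $\phi\ne0$ solve (3) with $\operatorname{Im}z>0$. Then $\phi$ is smooth and $f\not\equiv0$. Multiply (3) by $\bar f$ and integrate:

$$
\int(U-b)|f|^2=z\,\big(\|f\|^2+4Q[\phi]\big).
$$

The integral and the bracket are real and $z$ is not, so both vanish. In particular $Q[\phi]<0$, and (4) gives $k^2<3$. By (6), $D_t[\phi]=0$ for every $t\in T$, so Lemma 1 gives $M\le k^2$.

Suppose $M=k^2$. Then $E_{t_*}[\psi_*]=0$, so $f=-V_{t_*}\phi$ by Lemma 1. This means $f+4\phi=-t_*(U-b)f$. Substituting in (3) gives $zt_*=-1$, which is impossible because $z$ is not real. ∎

## 4. Instability

Let $0<k^2<3$. In this section $n$ runs over the positive odd integers. For $(f_n)\in\ell^2$, put

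$$
f=\sum f_n\sin nx,\qquad \phi=\sum\frac{f_n}{n^2+k^2-4}\sin nx .
$$

Then $\phi\in H^2\cap H^1_0$ and $H\phi=f$. Since $U=\frac12-\frac12\cos2x$, equation (3) is equivalent to

$$
\big(\tfrac12-b\big)f_n-\tfrac14\big(f_{n-2}+f_{n+2}\big)=z\,w_nf_n,\qquad w_n=1+\frac4{n^2+k^2-4}, \tag{8}
$$

with the convention $f_{-1}=-f_1$. Note that $w_1=(k^2+1)/(k^2-3)<0$, while $w_n>1$ for $n\ge3$.

**Lemma 2.** *System (8) has a solution $(f_n)\in\ell^2$ with $f_1=1$ and $\operatorname{Im}z\ge0$.*

*Proof.* Fix an odd $N\ge3$. Keep the equations with $n\le N$, and set $f_n=0$ for $n>N$. The truncated system has the form $Af=zWf$, where $A$ is real symmetric and $W=\operatorname{diag}(w_n)$. Let $P$ be the projection onto the first coordinate.

The trace of the matrix $W^{-1}A+\frac iNP$ has imaginary part $1/N$. So this matrix has an eigenvalue $z$ with $\operatorname{Im}z>0$. An eigenvector satisfies

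$$
Af+\tfrac iN\,w_1Pf=zWf. \tag{9}
$$

Take the inner product with $f$, and then imaginary parts:

$$
(\operatorname{Im}z)\sum w_n|f_n|^2=\tfrac1N\,w_1|f_1|^2\le0 .
$$

It follows that $\sum_{n\ge3}|f_n|^2\le|w_1|\,|f_1|^2$. We may thus normalise $f_1=1$, and then $f$ is bounded in $\ell^2$ independently of $N$. The first row of (9),

$$
zw_1=\tfrac34-b-\tfrac14f_3+\tfrac iNw_1,
$$

shows that $z$ is bounded too.

Let $N\to\infty$ along a subsequence on which $z$ and every $f_n$ converge. The limit lies in $\ell^2$ by Fatou's lemma. It solves (8), because each equation involves at most three coordinates. ∎

**$M<k^2<3$ implies instability.** Take the solution given by Lemma 2. It suffices to show that $c=b+z$ is not real.

Suppose $c\in\mathbb R\setminus(0,1)$, and let $t=1/(b-c)$. Then (3) says $f=-V_t\phi$. Multiplying by $\bar\phi$ and integrating gives $E_t[\phi]=0$. Hence $k^2\le\mu(t)\le M$, a contradiction.

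Suppose $c\in(0,1)$, and let $v_n=(f_n,f_{n+2})^{\mathsf T}$. Since $w_n=1+O(n^{-2})$, equation (8) for $n\ge3$ reads

$$
v_{n-2}=\big(R+O(n^{-2})\big)v_n,\qquad R=\begin{pmatrix}2-4c&-1\\1&0\end{pmatrix}.
$$

The matrix $R$ has determinant $1$ and trace in $(-2,2)$. It is therefore conjugate to a rotation and preserves some norm $|\cdot|_R$ on $\mathbb C^2$. Since $v_N\to0$,

$$
|v_1|_R\le|v_N|_R\prod_{n\ge3}\big(1+Cn^{-2}\big)\longrightarrow0\qquad(N\to\infty).
$$

This contradicts $f_1=1$. ∎

## 5. The stability boundary

We first record three upper bounds for $\mu$.

**(A)** *If $t\beta\le0$, then $\mu(t)\le0$.* Apply Lemma 1 with $k=0$ and $\phi=\sin^2x$. Here $f=-2$ and $Q[\phi]=-\pi$, so
$$D_t[\phi]=\pi t\big(\tfrac12-b\big)=t\beta/\pi\le0.$$

**(B)** *If $b\le13/16$ and $t\le0$, then $\mu(t)\le0$.* Apply Lemma 1 with $k=0$ and $\phi=\sin x$. Here $f=-3\sin x$ and
$$D_t[\phi]=\tfrac{3\pi}8\big(3t(\tfrac34-b)-1\big).$$
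This is negative at $t=0$ and equals $\frac{3\pi}2(b-\frac{13}{16})/(1-b)\le0$ at $t=t_1$. So it is nonpositive on $[t_1,0]$.

**(C)** *We have $\mu(t_1)\le0$.* Since $V_{t_1}=4(1-b)/\cos^2x$, the integral $\int V_{t_1}|\psi|^2$ is finite only if $\psi(\pi/2)=0$. In that case Poincaré's inequality on the two half-intervals gives $\|\psi'\|^2\ge4\|\psi\|^2$.

### Parts 1 and 2

Let $\beta\le0$, so that $\frac12\le b<1$. By (A) and (C), $\mu$ can be positive only on $(t_1,0)$. So if $M>0$, it is attained at a speed $c_*\in(1,\infty)$. Moreover, $M>0$ if and only if

$$
\|\psi'\|^2+4(c-b)\int\frac{|\psi|^2}{c-U}<4\|\psi\|^2\quad\text{for some }c>1\text{ and }\psi\in H^1_0. \tag{10}
$$

Let $S$ be the set of $b\in[\frac12,1)$ for which (10) holds. For fixed $c$ and $\psi$, the left side is continuous and decreasing in $b$. So $S$ is relatively open, and $b\in S$ implies $[b,1)\subset S$. By (B), $S$ does not meet $[\frac12,\frac{13}{16}]$.

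Now take $\psi=\sin x$ and $c=9/8$. Then

$$
\int\frac{\sin^2x}{c-\sin^2x}=\pi\Big(\sqrt{\frac c{c-1}}-1\Big)=2\pi .
$$

The inequality in (10) becomes $\frac\pi2+8\pi(\frac98-b)<2\pi$, that is, $b>\frac{15}{16}$.

Therefore $S=(b_-,1)$ for some $b_-\in[\frac{13}{16},\frac{15}{16}]$. Setting $\beta_-=\pi^2(\frac12-b_-)$ proves parts 1 and 2 and the bounds on $\beta_-$.

### Parts 3 and 4

Let $\beta>0$, so that $0<b<\frac12$. Define $s\in(1,2)$ by $s(s-1)=4b$; explicitly,

$$
s=\tfrac12+2\sqrt{\tfrac9{16}-\tfrac\beta{\pi^2}} .
$$

Then $\beta\le\beta_+$ if and only if $s\ge\sqrt3$. Take Kuo's mode $\phi=\sin^sx$ with $k^2=4-s^2$. Differentiation gives

$$
f=H\phi=-4b\sin^{s-2}x=-V_{t_0}\phi\in L^1 .
$$

Hence $E_{t_0}[\phi]=0$ and $D_{t_0}[\phi]=0$. The first equality gives $\mu(t_0)\ge k^2$. By Lemma 1, the second gives $\mu(t_0)\le k^2$. So

$$
\mu(t_0)=4-s^2>0,
$$

which is the stated formula for $\lambda_\beta^-(0)$.

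Whether $t_0$ maximises $\mu$ depends on the sign of

$$
J=\int(U-b)\,U^{s-2}\in[-\infty,\infty).
$$

If $s\le\frac32$, then $J=-\infty$. If $s>\frac32$, Wallis's recursion $\int U^{s-1}=\frac{2s-3}{2s-2}\int U^{s-2}$ gives

$$
J=\Big(\frac{2s-3}{2s-2}-\frac{s(s-1)}4\Big)\int U^{s-2}=\frac{(2-s)(s^2-3)}{4(s-1)}\int U^{s-2}.
$$

Thus $J\ge0$ if and only if $\beta\le\beta_+$.

*Suppose $\beta\le\beta_+$.* Then $f^2=16b^2U^{s-2}$ is integrable. By (6) and $D_{t_0}[\phi]=0$,

$$
D_t[\phi]=4b^2J\,(t-t_0)\le0\qquad\text{for all }t\in T .
$$

Lemma 1 gives $M\le k^2=\mu(t_0)$, so $M=\mu(t_0)$. This is part 3.

*Suppose $\beta>\beta_+$.* For $c<0$ and $t=1/(b-c)$,

$$
E_t[\phi]=\int(V_t-V_{t_0})\phi^2=4|c|\Big(\int\frac{U^s}{U+|c|}-b\int\frac{U^{s-1}}{U+|c|}\Big).
$$

By monotone convergence in each integral, the bracket tends to $J<0$ as $c\to0^-$. So $E_t[\phi]<0$ for some $t$, and hence $M>k^2=\mu(t_0)>0$. The maximiser $t_*$ is therefore not $t_0$, and it is positive by (A). It corresponds to a speed $c_*\in(-\infty,0)$. This is part 4, and the theorem is proved. ∎

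## 6. Two remarks

**Remark 1 (the endpoints).** For $c=0,1$, the paper [9] takes $\lambda_\beta(c)$ to be the lowest eigenvalue of the singular problem with a bounded eigenfunction. This agrees with (2). By the compactness argument of Section 2, the infimum in (2) is attained, and a minimiser is such an eigenfunction.

Conversely, at distance $d$ from a zero of $U-c$ we have $V_t\sim\kappa/d^2$ with $\kappa>0$. The Frobenius exponents there are $\sigma>1$ and $1-\sigma<0$. A bounded eigenfunction is therefore $O(d^\sigma)$, with derivative $O(d^{\sigma-1})$. So it is admissible in (2), and its Rayleigh quotient equals its eigenvalue.

**Remark 2 (uniqueness).** The index formula of [9] also shows that the unstable mode is unique up to a constant factor. This too can be seen directly. Consider the Hermitian form

$$
B(\phi,\psi)=\int(H\phi+4\phi)\,\overline{H\psi}\qquad\text{on }H^2\cap H^1_0 .
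$$

For unstable modes $\phi_1,\phi_2$, equation (3) gives $(z_i-\bar z_j)B(\phi_i,\phi_j)=0$ for $i,j\in\{1,2\}$. So $B$ vanishes on their span. By (4), $B$ is positive definite on the hyperplane orthogonal to $\sin x$. The span is therefore one-dimensional.
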